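# Escape of magnons and magnon pairs from the cells of a double-kicked spin-chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Heisenberg chain pulsed alternately by a weak parabolic field and by a random field is known to confine a spin excitation to one segment, or cell, of the chain. We determine how these cells leak when the parabolic field $B$ is small, for any exchange strength and any fixed number of magnons. A single magnon hops between cells on the time scale $B^{-3}$, at a rate given by a Mathieu equation. Interacting magnons escape sooner, on the scale $B^{-8/3}$, and on that scale they escape only in pairs, so that the parity of every cell is conserved. We obtain the pair rate in closed form in terms of a two-magnon diffusion constant. Both results are proved as limit theorems for the field-averaged quantum dynamics.

## 1. Introduction

One spin-flip on a Heisenberg chain in a pulsed parabolic field evolves like a quantum kicked rotor [1]. Boness, Stocklin and Monteiro [2] extended this correspondence to the double-kicked rotor, which had been realized with cold atoms [3]. They proposed replacing every second parabolic pulse by a random field, and found numerically that an excitation fills one cell of the chain and hardly spreads beyond it. They considered one magnon and did not determine the lifetime of the trapping.

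Later work on the cells has concerned a single rotor, and is numerical or approximate. An approximate Bessel form of the propagator is given in [4]. A classical diffusion rate of order $K^3$ in the trapping regions, with $K$ the stochasticity parameter, is reported in [5, 6]. For random phases fixed in time, a fractional scaling of the localization length was found in [7]. Rigorous localization results such as [8] concern the noiseless single-kicked rotor, and noise is known to restore diffusion there [9].

Two magnons in a single-kicked chain were studied in [10]. Coherent driving can also act differently on bound pairs and on single particles [11, 12]. We know of no earlier treatment of interacting magnons in the cellular system.

Here we find the limiting motion between cells, including the constants, for every fixed magnon number. The one-magnon result supplies the coefficient of the $K^3$ law and its quantum form at all exchange strengths. The many-magnon result shows that the one-body image gives the wrong lifetime and the wrong escape mechanism as soon as a cell holds two interacting magnons.

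In §2 we define the model and state the results. In §3 we reduce them to the calculation of a conductance, following the variational and resolvent approaches to metastability [13, 14]. The conductance is calculated for one magnon in §4 and for pairs in §5.

## 2. Double-kicked spin-chains in a random field

### 2.1 The model

We take an infinite chain, and let $\nu_j=(1-\sigma^z_j)/2$ count a magnon at site $j$. Up to an irrelevant phase, exchange evolution for a time $T_0$ is $e^{iA}$, where

$$A=\frac a2\sum_j(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+)+a\Delta\sum_j\nu_j\nu_{j+1},\qquad a=JT_0>0. \tag{1}$$

The Heisenberg chain of [2] has $\Delta=1$. One period consists of

$$V=e^{iA}e^{-i\Phi}e^{iA},\qquad \Phi=\frac B2\sum_j(j-j_0)^2\nu_j, \tag{2}$$

followed by the pulse $\exp(-i\sum_j\beta_j\nu_j)$. The $\beta_j$ are independent and uniform on $[0,2\pi]$. They are drawn afresh in each period, so the field varies in time as in Fig. 3 of [2]. The image rotor has $\hbar=B$ and $K=aB$.

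Label $n$-magnon basis states by $\eta=(x_1<\dots<x_n)$. Averaging over $\beta$ removes all off-diagonal elements of the density matrix. The averaged state therefore follows exactly the Markov chain

$$P(\eta,\eta')=|\langle\eta'|V|\eta\rangle|^2 .$$

This kernel is symmetric because $V$ is a symmetric matrix.

The *barriers* are the points $b_m=j_0+(2m+1)\pi/B$. Cell $m$ is $(b_{m-1},b_m]$ and has length $N=2\pi/B$. If positions are measured from a barrier $b$, then

$$|\langle\eta'|V|\eta\rangle|=|\langle\eta'|e^{iA'}e^{-i\Psi}e^{iA}|\eta\rangle|,\qquad \Psi=\frac B2\sum_i x_i^2, \tag{3}$$

where $A'$ is $A$ with the sign of the hopping reversed. Indeed, $e^{-i\Phi}$ is a constant times $(-1)^{\sum j\nu_j}e^{-i\Psi}$, and this sign conjugates $A$ into $A'$.

For one magnon $A'=-A$, so the two exchange intervals almost cancel near a barrier. For neighbouring magnons they do not, since the interaction keeps its sign. To measure this, describe two magnons by $z=(s,r)$, their centre and separation, and put

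$$P_0(z,z')=|\langle z'|e^{iA'}e^{iA}|z\rangle|^2,\qquad D=\frac12\sum_{r\ge1}\sum_{z'}P_0\big((s,r),z'\big)(s'-s)^2 . \tag{4}$$

For each $r$ any allowed $s$ may be used. The constant $D$ depends only on $a$ and $\Delta$. We show in §5.1 that $0<D<\infty$ when $\Delta\neq0$.

### 2.2 Results

Fix $a$, $\Delta$ and $n$, and let $B\to0$. Start with spin-flips at sites $x_i$ for which the numbers $B(x_i-j_0)$ tend to distinct limits, none an odd multiple of $\pi$. Let $\mathbf n=(n_m)$ list the number of magnons in each cell. Let $p_t(\mathbf n)$ be the averaged probability that a measurement after $\lfloor t\rfloor$ periods gives $\mathbf n$.

**Theorem 1.** *Let $n=1$, and let $v$ solve the Mathieu equation*

$$v''=\tfrac14a^2\cos^2(k/2)\,v,\qquad v(0)=0,\quad v'(0)=1 .$$

*Consider the continuous-time walk on the cells that starts in the initial cell and crosses $b_m$, in either direction, at rate $\gamma(b_m)$, where*

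$$\gamma(b)=\frac{a^2}{8\pi^2}\,\frac{v'(2\pi)+\cos2\pi b}{v(2\pi)} . \tag{5}$$

*For each $t>0$, the difference between $p_{tB^{-3}}$ and the law of this walk at time $t$ tends to zero.*

**Theorem 2.** *Let $n\ge2$ and $\Delta\ne0$. Consider the process, started from the initial occupations, in which every pair of magnons sharing a cell jumps together to each adjacent cell at rate*

$$\gamma_2=\frac{(3aD/2)^{2/3}}{4\pi^2\,\Gamma(1/3)} , \tag{6}$$

*and no other jumps occur. For each $t>0$, $p_{tB^{-8/3}}$ converges to the law of this process at time $t$.*

### 2.3 Matrix elements

Below, $c$ and $C$ are positive constants independent of $B$. The operator $A$ is bounded in the $n$-magnon sector and moves one magnon by at most one site. Its Taylor series shows that the elements of $e^{iA}$, and hence of $V$, decay faster than any exponential of $|\eta-\eta'|=\sum_i|x_i-x_i'|$.

Put $R=(\log N)^2$. Truncating the exponentials at order $R/10$ causes an error smaller than any power of $B$. Up to such errors:

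- one period moves the magnons a total distance of at most $R/5$;
- groups of magnons more than $R/2$ apart evolve independently.

We will sum these errors only over polynomially many configurations, against bounded functions, so we omit them. A magnon is *isolated* if no other lies within distance $R$.

For one magnon starting at $x$, use $\Psi(j)-\Psi(x)=Bx(j-x)+\frac B2(j-x)^2$ in (3). Dropping the last term gives the Bessel form of [4], with an error bound:

$$|\langle x'|V|x\rangle|=\big|J_{x'-x}\big(2a\sin\tfrac{Bx}2\big)\big|+O(Be^{-|x-x'|}). \tag{7}$$

Expanding instead to first order in both terms gives, for $x'\ne x$,

$$|\langle x'|V|x\rangle|=B|M_{x'x}|+O\big(B^2(1+|x|)^2e^{-|x-x'|}\big),\qquad M=\tfrac12(e^{-iA}\hat xe^{iA})^2 . \tag{8}$$

Here $e^{-iA}\hat xe^{iA}=\hat x+\frac{ia}2(T-T^{-1})$, with $T$ the unit shift. The only off-diagonal elements of $M$ therefore have moduli

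$$|M_{x+1,x}|=\tfrac a2|x+\tfrac12|,\qquad |M_{x+2,x}|=\tfrac18a^2 . \tag{9}$$

By (7), for some large $C_0$ and small $\delta_0$, the one-magnon kernel $P_1$ obeys

$$\begin{aligned}&P_1(x,x')\le CB^2(1+|x|)^2e^{-|x-x'|}&&(x'\ne x),\\ &P_1(x,x\pm1)\ge cB^2x^2,\quad P_1(x,x)\ge\tfrac12&&(C_0\le|x|\le\delta_0N).\end{aligned} \tag{10}$$

Finally, suppose all magnons are at least $\delta N$ from each other and from the barriers. Then

$$P^2(\eta,\eta')\ge c_\delta\quad\text{whenever }|\eta-\eta'|=1. \tag{11}$$

To see this, note that $P_1^2(x,x)=\sum_{x'}P_1(x,x')^2\ge c$, by the decay of $P_1$. This handles the magnons that stay in place. For the moving magnon, the argument in (7) lies in a compact set not containing zero. By the Bessel recurrence, at most one of three consecutive $J$'s vanishes at any such point. Thus one of $J_0J_1$, $J_1J_2$, $J_2J_3$ is nonzero, and two jumps produce a net move of one site.

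## 3. Hopping between cells

Let $\tau=B^{-3}$ if $n=1$, and $\tau=B^{-8/3}$ otherwise. For real functions of the configuration, define

$$\|F\|^2=N^{-n}\sum_\eta F(\eta)^2,\qquad E(F)=\frac12\sum_{\eta,\eta'}P(\eta,\eta')\big(F(\eta')-F(\eta)\big)^2,$$

and $\mathcal E_B=\tau N^{-n}E$. We call $E$ the energy.

There are $N^n\mu(\mathbf n)(1+O(B))$ configurations with occupations $\mathbf n$, where $\mu(\mathbf n)=1/\prod_m n_m!$. A function $f\in\ell^2(\mu)$ defines a function $\iota f$ of the configuration, with $\|\iota f\|\to\|f\|$.

The limiting processes are reversible for $\mu$ and have bounded generators $\mathcal L$. Their Dirichlet forms are

$$\mathcal E(f)=\sum_m\gamma(b_m)(f_{m+1}-f_m)^2\qquad(n=1),$$

$$\mathcal E(f)=\frac{\gamma_2}2\sum_{m,\mathbf h}\mu(\mathbf h)\big(f(\mathbf h+2\mathbf e_{m+1})-f(\mathbf h+2\mathbf e_m)\big)^2\qquad(n\ge2).$$

Here $\mathbf h$ ranges over occupations of $n-2$ magnons, and $\mathbf e_m$ adds one magnon to cell $m$. For $n=1$, compactness lets us work along a sequence on which every $b_m$ converges modulo 1. We use the limiting values in $\mathcal E$.

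**Proposition.**

*(a) Suppose $\sup|F_B|$, $\|F_B\|$ and $\mathcal E_B(F_B)$ are bounded. Along a subsequence, there is an $f$ such that $F_B-\iota f\to0$ in norm on each set of fixed occupations. Moreover, $\liminf\mathcal E_B(F_B)\ge\mathcal E(f)$.*

*(b) For finitely supported $f$ and $\epsilon>0$, there are $F_B$ with $\|F_B-\iota f\|\to0$ and $\limsup\mathcal E_B(F_B)\le\mathcal E(f)+\epsilon$.*

The first assertion of (a) follows from (11). On the scale $N$, the configurations with given occupations fill a convex polytope. Since $1-P^2\le2(1-P)$, the lattice gradient satisfies

$$N^{-n}\sum|\nabla F_B|^2=O(1/\tau)=o(N^{-2})$$

on compact subsets of its interior. Poincaré's inequality and boundedness give convergence to a constant along a subsequence. The two energy inequalities are proved in §§4 and 5.

**Deduction of the theorems.** Given $g\in\ell^2(\mu)$, put $F_B=(1+\tau(1-P))^{-1}\iota g$. This function is bounded by $\sup|g|$ and minimizes $\mathcal E_B(F)+\|F-\iota g\|^2$.

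By the Proposition, the minimum values converge, and every subsequential limit $f$ minimizes $\mathcal E(f)+\|f-g\|^2$. Thus $f=(1-\mathcal L)^{-1}g$. Both terms are lower semicontinuous, so they converge separately. In particular $\|F_B-\iota g\|\to\|f-g\|$, which upgrades local convergence to

$$\|F_B-\iota f\|\to0,\qquad \|\tau(P-1)F_B-\iota\mathcal Lf\|\to0 .$$

The discrete Trotter–Kato theorem [15, Ch. 1, Thm. 6.5] states that, for contractions $P$, the existence of such $F_B$ for every $f$ implies

$$\|P^{\lfloor\tau t\rfloor}\iota f-\iota e^{t\mathcal L}f\|\to0 \tag{12}$$

uniformly for bounded $t$.

It remains to start from a single configuration. Surround it by a box of radius $\delta N$ in which (11) holds, and run the chain for $\epsilon N^2$ steps, killing it on exit. By (7), each coordinate has drift $O(B)$ and bounded variance per step. For small $\epsilon$, Doob's inequality bounds the lost mass by $C\epsilon/\delta^2$.

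For the surviving distribution $p$, (11) and Nash's inequality [16] on $\mathbb Z^n$ give, in the unnormalized $\ell^2$ norm,

$$|p|_2^2-|Pp|_2^2\ge c\sum|\nabla p|^2\ge c'|p|_2^{2+4/n}.$$

After $\epsilon N^2$ steps, therefore, $|p|_2^2\le C_\epsilon N^{-n}$. By Cauchy–Schwarz we may pair (12) with $p$, taking for $f$ the indicator of $\mathbf n$. Since $N^2=o(\tau)$, letting $B\to0$ and then $\epsilon\to0$ proves both theorems.

## 4. Escape of a single magnon

Near a barrier $b$, write $g_y=F(y+\frac12)-F(y-\frac12)$, where $y\in\mathbb Z+\frac12-b$. By (8) and (9), the contribution of any fixed window to $E/B^2$ tends to the corresponding part of

$$Q(g)=\frac{a^2}4\sum_y\Big[y^2g_y^2+\frac{a^2}{16}(g_y+g_{y+1})^2\Big].$$

In part (a) of the Proposition we have $E\le CB^2$. By (10) and Cauchy–Schwarz,

$$\sum_{L<|y|<\delta_0N}|g_y|\le CL^{-1/2}\qquad(L>C_0).$$

Any pointwise limit of $g$ at barrier $m$ therefore satisfies $\sum_yg_y=f_{m+1}-f_m$. By Fatou's lemma, this barrier contributes at least $\min Q$ under that constraint.

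For part (b), choose at each barrier a finitely supported $g$ that nearly attains the minimum. Such sequences are dense in the norm $\sum(1+y^2)g_y^2$. Dominated convergence, using (10), gives the matching upper bound.

To find the minimum, put $\psi(k)=\sum_yg_ye^{iky}$. Then

$$Q=\frac{a^2}{8\pi}\int_0^{2\pi}\Big(|\psi'|^2+\frac{a^2}4\cos^2\frac k2\,|\psi|^2\Big)dk .$$

The constraint $\sum g_y=1$ becomes $\psi(0)=1$, $\psi(2\pi)=-e^{-2\pi ib}$. Allowing complex $g$ does not lower the minimum, so the minimizer solves the Mathieu equation with these boundary values.

Let $\tilde v$ be the solution with $\tilde v(0)=1$, $\tilde v'(0)=0$. The symmetry $k\to2\pi-k$ gives $\tilde v(2\pi)=v'(2\pi)$. Writing $\psi$ in terms of $v$ and $\tilde v$, whose Wronskian is 1, we obtain

$$\min Q=\frac{a^2}{8\pi}\big[\bar\psi\psi'\big]_0^{2\pi}=\frac{a^2}{4\pi}\,\frac{v'(2\pi)+\cos2\pi b}{v(2\pi)}=2\pi\gamma(b).$$

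Since $\mathcal E_B=E/(2\pi B^2)$, this proves the Proposition for $n=1$, and hence Theorem 1. ∎

For small $a$, the rate depends strongly on where the barrier lies between two sites: $\gamma=a^2\cos^2(\pi b)/(8\pi^3)+O(a^4)$.

For large $a$, comparison of the Riccati equation for $v'/v$ with constant coefficients near $k=2\pi$ gives $v'(2\pi)/v(2\pi)\sim a/2$. Also $v(2\pi)\ge2\pi$. The crossing rate per period is then

$$B^3\gamma\sim\frac{K^3}{16\pi^2}. \tag{13}$$

Cells have width $2\pi$ in rotor momentum, so the corresponding momentum variance grows by $K^3/2$ per period.

## 5. Escape of magnon pairs

The exponent can be anticipated as follows. At distance $\ell$ from a barrier, separated magnons diffuse with coefficient $a^2B^2\ell^2/4$. Neighbouring magnons move along the diagonal $x_1=x_2$ with coefficient $D$. The diagonal is thus a wire of conductance $D/\ell$, fed by a poorly conducting plane, much as in grain-boundary diffusion [17]. The two conductances balance when

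$$\frac D\ell=\frac{a^2B^2\ell^2}4=\Big(\frac{aDB}2\Big)^{2/3}. \tag{14}$$

We take (14) as the definition of $\ell$, so that $R\ll\ell\asymp B^{-2/3}\ll N$. Dividing the conductance by the $N^2/2$ configurations of a pair in a cell suggests a rate of order $B^{8/3}$. We now prove this and find the constant.

### 5.1 Motion of two nearby magnons

For two magnons, $\Psi=Bs^2+Br^2/4$. Expanding (3) about the initial configuration gives

$$|\langle z'|V|z\rangle|=|\alpha_0-2iBs\,\alpha_1|+O\big((Br+B^2s^2)e^{-|z-z'|}\big), \tag{15}$$

where

$$\alpha_0=\langle z'|e^{iA'}e^{iA}|z\rangle,\qquad \alpha_1=\langle z'|e^{iA'}(\hat s-s)e^{iA}|z\rangle .$$

These amplitudes depend only on $r$, $r'$ and $j=s'-s$. By reflection, $\alpha_0$ is even in $j$ and $\alpha_1$ is odd. The kernel $P_0$ is symmetric, because transposing $e^{iA'}e^{iA}$ amounts to conjugating it by $(-1)^{\sum j\nu_j}$.

**Lemma 1.** *Let $\Delta\ne0$. Then $0<D<\infty$. Moreover, for each $r\ge1$ there is a move $(s,r)\to(s+j_r,r')$ with the following properties.*

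- *The $j_r$ are bounded, and $r'=r+1$, except that $r'$ may be 3 when $r=1$.*
- *For $s/\ell$ in a given compact subset of $(0,\infty)$, there is an $\epsilon>0$ such that the move has probability at least $cB^2\ell^2$ for all $r\le\epsilon\ell$ and all small $B$.*

*Proof.* Away from contact, $A'=-A$. Taylor truncation therefore bounds the off-diagonal elements of $P_0$ by $Ce^{-r-|z-z'|}$, so $D<\infty$.

Fourier transform in $j$, and put $q=\cos(k/2)$. Then $A$ and $A'$ become $a(\pm qG+\Delta\Pi)$, where $G$ is the adjacency matrix of $\{r\ge1\}$ and $\Pi$ projects onto $r=1$. Perturbation theory in $q$ gives

$$(e^{iA'}e^{iA})_{21}=-\frac q\Delta(e^{ia\Delta}-1)^2+O(q^2).$$

If $e^{ia\Delta}=1$, it gives instead

$$(e^{iA'}e^{iA})_{31}=-\frac{2ia}\Delta q^2+O(q^3).$$

In either case one of these elements is not constant in $k$. Hence $\alpha_0\ne0$ for some move out of $r=1$ with $j\ne0$. This proves $D>0$ and supplies the move for $r=1$.

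For $r\ge2$ and $r'=r+1$, the transform of $\alpha_1$ is $(e^{iA'}(-i\partial_k)e^{iA})_{r+1,r}$. At $k=\pi$ it has modulus $a/2$, so $\alpha_1\neq0$ for some $j$. As $r\to\infty$, the amplitude with $j=\frac12$ tends to its free value, of modulus $a/4$. We can therefore choose bounded $j_r$ with $|\alpha_1|\ge c$ for all $r\ge2$.

By parity in $j$, one of $\pm j_r$ satisfies $|\alpha_0-2iBs\alpha_1|\ge2Bs|\alpha_1|$ for all $s>0$. The error in (15) is $O(B\ell(\epsilon+B\ell))$, which is smaller than this when $\epsilon$ and $B$ are small. ∎

For small $a$, the leading off-diagonal term of $e^{iA'}e^{iA}$ is $-\frac12[A',A]$. It connects $r=1$ and $r=2$ with amplitudes of modulus $a^2|\Delta|/2$, which gives $D\sim a^4\Delta^2/8$.

### 5.2 The continuum problem

For a function $w$ on the wedge $0<x<y$, with diagonal trace $U(s)=w(s,s)$, define

$$I[w]=\int_0^\infty U'(s)^2ds+\iint_{0<x<y}(x^2w_x^2+y^2w_y^2)\,dx\,dy .$$

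Put $x=e^{\xi-\rho}$, $y=e^{\xi+\rho}$ and $\varphi=e^\xi w$. Call $w$ *admissible* if $\varphi\in H^1(\{\rho>0\})$ and $U'\in L^2$. For such $w$, the double integral equals

$$\iint e^{2\xi}(w_\xi^2+w_\rho^2)\,d\xi\,d\rho=\iint(\varphi_\xi^2+\varphi_\rho^2+\varphi^2)\,d\xi\,d\rho . \tag{16}$$

**Lemma 2.** *The minimum of $I$ over admissible $w$ with $U(0)=1$ is*

$$c_*=3^{2/3}/\Gamma(1/3).$$

*It is approached by smooth, compactly supported functions on the closed wedge that equal 1 near the origin and have zero normal derivative on the diagonal.*

*Proof.* The function

$$\Lambda(\zeta)=3^{\zeta/3}\Big[\Gamma\Big(\frac{2-\zeta}3\Big)\Gamma\Big(1+\frac\zeta3\Big)\Big]^{1/2}\Gamma\Big(\frac{\zeta+4}3\Big)$$

is analytic in $-3<\operatorname{Re}\zeta<2$ and decays exponentially on vertical lines. The recurrence for $\Gamma$ gives

$$\Lambda(\zeta-2)=\sqrt{1-\zeta^2}\,\frac{\Lambda(\zeta+1)}{(\zeta+1)(\zeta+2)},\qquad|\operatorname{Re}\zeta|<1 . \tag{17}$$

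Define

$$U(s)=\frac1{2\pi i\Lambda(0)}\int_{\operatorname{Re}\zeta=1}\frac{\Lambda(\zeta)}{\zeta(\zeta+1)}s^{-\zeta}d\zeta .$$

Moving the contour to the left gives $U(0)=1$ and

$$U'(0)=-\Lambda(-1)/\Lambda(0)=-c_* .$$

Moving it to the right gives $U=O(s^{-3/2})$ and $U'=O(s^{-5/2})$ at infinity.

Extend $e^\xi U(e^\xi)$ to a function $\varphi(\xi,\rho)$ by multiplying its Fourier transform by $e^{-\rho\sqrt{1+k^2}}$. Then $\varphi\in H^1$ and $\varphi_{\xi\xi}+\varphi_{\rho\rho}=\varphi$. Equation (17), at $\zeta=ik$, says precisely that

$$-\varphi_\rho(\xi,0)=U''(e^\xi).$$

Let $\tilde w$ be any admissible function, with trace $\tilde U$. Integration by parts now shows that the bilinear form of $I$, evaluated on $w=e^{-\xi}\varphi$ and $\tilde w$, equals $-U'(0)\tilde U(0)=c_*\tilde U(0)$. Thus $w$ is the minimizer and $I[w]=c_*$.

For the approximation, subtract from $w$ a smooth compactly supported function of $x+y$ that equals 1 near zero. The remainder has a trace $\tilde U$ vanishing at zero. Hardy's inequality gives $\int e^{-\xi}(\tilde U^2+\tilde U_\xi^2)\,d\xi<\infty$. Together with (16), this lets us cut the remainder off at large $|\xi|$ and $\rho$ with arbitrarily small error. Finally replace $\rho$ by $(\rho-\epsilon)_+$ and mollify. These operations converge in $I$ and leave the remainder independent of $\rho$ near the diagonal. ∎

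### 5.3 Lower bound on the conductance

We prove the inequality in part (a) of the Proposition, passing to subsequences as needed.

**Removing the other magnons.** Fix a barrier $m$, occupations $\mathbf h$, and $\delta<\delta_0$. Let $W$ consist of the $(n-2)$-magnon configurations with occupations $\mathbf h$ that are more than $2\delta N$ from all barriers. For a pair $z$ within $\delta N$ of $b_m$, set

$$\bar F(z)=\frac1Z\sum_{\omega,\omega'\in W}P(\omega,\omega')F_B(z\cup\omega),\qquad Z=\sum_{\omega,\omega'\in W}P(\omega,\omega').$$

For small $B$ we have $Z=N^{n-2}\mu(\mathbf h)(1-O(\delta))$. When $n=2$, take $\bar F=F_B$ and $Z=1$.

The two groups evolve independently, and $P(\omega,\omega')$ is symmetric. By Jensen's inequality, these transitions contribute at least $ZE_\delta(\bar F)$ to $E(F_B)$. Here $E_\delta$ is the two-magnon energy within the window. Different choices of $(m,\mathbf h)$ use disjoint sets of transitions.

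In particular $E_\delta(\bar F)\le CB^2\ell^2$. On the scale $N$, $\bar F$ tends to $f_+=f(\mathbf h+2\mathbf e_{m+1})$ when both magnons are to the right of the barrier. It tends to $f_-=f(\mathbf h+2\mathbf e_m)$ when both are to the left. We claim that

$$\liminf\frac\ell D\,E_\delta(\bar F)\ge\frac{c_*}2(f_+-f_-)^2 . \tag{18}$$

We describe the right-hand wedge; the left-hand one is its mirror image.

**Step 1: separated magnons.** Rescale positions by $\ell$. On compact subsets of the open wedge, (8) shows that a unit move of the magnon at site $x$, with the other at rest, has probability $\frac14a^2B^2x^2(1+o(1))$. The interpolated functions $\bar F$ therefore converge weakly in $H^1_{\rm loc}$ to a bounded function $u$. By (14) and lower semicontinuity, these moves contribute at least

$$\iint(x^2u_x^2+y^2u_y^2)\,dx\,dy$$

to the left side of (18). As this integral is finite, $u$ has a trace $U$ on the diagonal away from the origin.

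**Step 2: the value at infinity.** Let $\bar F_\lambda$ be the average of $\bar F$ over $[\lambda,2\lambda]\times[5\lambda,6\lambda]$. Apply (10) and Poincaré's inequality on $[\lambda,4\lambda]\times[5\lambda,12\lambda]$. For $\ell\le\lambda\le\delta N/12$ this gives

$$|\bar F_{2\lambda}-\bar F_\lambda|\le\frac{C\,E_\delta^{1/2}}{B\lambda}\le\frac{C\ell}\lambda .$$

Summing over dyadic scales yields $|\bar F_{L\ell}-f_+|\le C/L+o(1)$.

Since $\iint e^{2\xi}(u_\xi^2+u_\rho^2)<\infty$, the function $u$ has a limit as $\xi\to\infty$ that is independent of $\rho$. The preceding estimate identifies this limit as $f_+$. Hardy's inequality,

$$\int e^{2\xi}(u-f_+)^2d\xi\le\int e^{2\xi}u_\xi^2\,d\xi,$$

then gives $e^\xi(u-f_+)\in H^1$.

**Step 3: contact with the diagonal.** For $\chi\in C_c^\infty(0,\infty)$, put

$$m_r=\ell^{-1}\sum_s\chi(s/\ell)\bar F(s,r).$$

Connect successive separations by the moves of Lemma 1. Shifting $s$ by $j_r$ in $\chi$ costs $O(1/\ell)$ per move. By Cauchy–Schwarz, for any $r,r'\le\epsilon\ell$,

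$$|m_r-m_{r'}|\le\frac C\ell(\epsilon\ell^2)^{1/2}\Big(\frac{E_\delta}{B^2\ell^2}\Big)^{1/2}+C\epsilon\le C\sqrt\epsilon .$$

Average $r'$ over $[\epsilon\ell/2,\epsilon\ell]$, and let $B\to0$ and then $\epsilon\to0$. For every fixed $r$ we obtain $m_r\to\int\chi U$. The same holds for $s<0$. Since $\bar F$ is bounded, it holds for all $\chi\in C_c^\infty(\mathbb R)$.

**Step 4: neighbouring magnons.** Retain the transitions with $r,r',|j|\le L$, and let $D_L$ be the corresponding truncation of (4). These transitions are disjoint from those of Step 1. By (15), $P\to P_0$ on them, uniformly for $s=O(\ell)$. We may thus replace $P$ by $(1-o(1))P_0$ in a lower bound.

Use $X^2\ge2XY-Y^2$ with

$$X=\bar F(z')-\bar F(z),\qquad Y=\frac j\ell\,\chi\Big(\frac{s+s'}{2\ell}\Big).$$

Since $Y$ is antisymmetric,

$$\sum_{z,z'}P_0XY=-2\sum_z\bar F(z)\sum_{z'}P_0Y .$$

Expand $\chi$ about $s/\ell$. The leading term vanishes because $P_0$ is even in $j$. The next term converges by Step 3. These transitions therefore contribute at least

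$$\frac{D_L}D\Big(-2\int U\chi'-\int\chi^2\Big)$$

to (18). Taking the supremum over $\chi$ and $L$ gives $\int_{\mathbb R}U'^2$. In particular, $U$ is continuous across the barrier.

Lemma 2 now applies to $u-f_\pm$ in the two wedges. Their total contribution is at least

$$c_*\big[(U(0)-f_+)^2+(U(0)-f_-)^2\big]\ge\frac{c_*}2(f_+-f_-)^2,$$

which proves (18).

Sum over finitely many $(m,\mathbf h)$, let $\delta\to0$, and then exhaust all $(m,\mathbf h)$. Because

$$\tau N^{-2}c_*D/\ell=\gamma_2, \tag{19}$$

the result is $\liminf\mathcal E_B(F_B)\ge\mathcal E(f)$.

### 5.4 Upper bound on the conductance

We prove part (b). Take a smooth near-minimizer $w$ from Lemma 2, supported in $y<L$. Let $d_3$ be the third smallest of the distances from the magnons to their nearest barriers, with $d_3=\infty$ if $n=2$.

For $d_3>L\ell$, define $F^{(2)}=\iota f$ unless two magnons lie within $L\ell$ of the same barrier. In that case define $f_\pm$ as above, using the occupations of the other magnons, and put $f_0=(f_++f_-)/2$. Then set:

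- $F^{(2)}=f_++(f_0-f_+)\,w(x/\ell,y/\ell)$ if both magnons are on the right, and the mirror expression with $f_-$ if both are on the left;
- $F^{(2)}=f_0$ if they are on opposite sides and both within $5R$ of the barrier;
- $F^{(2)}=\iota f$ otherwise.

Finally let $F_B=\theta(d_3/\ell)F^{(2)}$, where $\theta$ is Lipschitz, equals 0 below $2L$, and equals 1 above $3L$. This function is bounded and supported in finitely many cells. It differs from $\iota f$ on a vanishing fraction of configurations, so $\|F_B-\iota f\|\to0$.

We divide the transitions into three classes. Contributions to $E$ that are $o(N^{n-8/3})$ may be discarded.

**(i) An isolated magnon within $6R$ of a barrier moves.** There are $O(RN^{n-1})$ relevant initial configurations. By (10), the probability is $O(B^2R^2)$. The contribution is $O(R^3N^{n-3})$.

This class contains every discontinuous change of $F_B$. If a non-isolated magnon crosses a barrier, it and its partner are within $2R$ of the barrier before and after the move. Then $F^{(2)}=f_0$ at both ends, or else $\theta=0$ at both ends. If a pair on opposite sides crosses the threshold $5R$, the magnon that does so is isolated, unless again $\theta=0$.

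In all remaining transitions, the change in $F_B$ is at most $C/\ell$ times the total displacement of the magnons within $4L\ell$ of barriers.

**(ii) The initial configuration has $d_3\le4L\ell$.** If all magnons within $4L\ell$ of barriers are isolated, their mean square displacement is $O(B^2\ell^2)$. There are $O(\ell^3N^{n-3})$ such configurations, and they contribute $O(B^2\ell^3N^{n-3})=O(N^{n-3})$.

Otherwise there are $O(R\ell^2N^{n-3})$ configurations, with bounded mean square displacement. These contribute $O(RN^{n-3})$.

**(iii) The initial configuration has $d_3>4L\ell$.** Now $F_B$ changes only through a pair on one side of a barrier. The other magnons evolve independently and stay in their cells. Summing over them gives a factor of at most $N^{n-2}\mu(\mathbf h)(1+o(1))$.

For $r>R$, (8) shows that single unit moves give the Riemann sum for the double integral in $I[w]$. All other moves have total second moment $o(B^2\ell^2)$ and do not contribute in the limit.

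For $r\le R$, the normal derivative of $w$ vanishes on the diagonal. Writing $U$ for its trace, the increment of $w$ is therefore

$$\frac j\ell\,U'(s/\ell)+O(R^2/\ell^2).$$

Also, (15) gives $|P-P_0|\le CB\ell\,e^{-|z-z'|}$. These transitions give $(D/\ell)\int U'^2$, with error $O(R^4/\ell^2+RB)=o(1/\ell)$.

The two sides of the barrier together contribute at most

$$N^{n-2}\mu(\mathbf h)\,\frac D\ell\Big(\frac{I[w]}2(f_+-f_-)^2+o(1)\Big).$$

Since $I[w]$ can be arbitrarily close to $c_*$, equation (19) proves part (b). This completes the proof of the Proposition and of Theorem 2. ∎

## 6. Conclusion

The trapping found in [2] is metastable. A single magnon leaves its cell after a time of order $B^{-3}$. For the parameters of Fig. 3 of [2], where $K=0.175$, formula (13) gives a mean residence time $8\pi^2/K^3\approx1.5\times10^4$ periods. This is an evaluation of the limiting formula, not an error-controlled estimate at that value of $B$.

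With $n\ge2$ interacting magnons in a cell, the first escape in the limiting process occurs at rate $n(n-1)\gamma_2B^{8/3}$ per period. This exceeds the one-magnon rate by a factor of order $B^{-1/3}$. The magnons need not be prepared as a bound pair: they meet near a barrier, cross together and separate. On this time scale the parity of each cell is conserved, so the cells preserve one bit each even while their populations change.

The interaction is essential. For $\Delta=0$ the Jordan–Wigner transformation makes the magnons free fermions, and the mean site occupations evolve under $P_1$ for every $n$.

Our results hold on average over a field that is random in time, with $a$ and $n$ fixed as $B\to0$. They do not cover a frozen random field, where localization competes with escape, or a finite density of magnons.
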